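\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{shuffle}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\graft}{\triangleright}
\newcommand{\OF}{\mathcal{OF}}
\newcommand{\cOF}{\widetilde{\mathcal{OF}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LiePT}{Lie(\mathcal{PT})}

\title{A binary tree approach to substitution in Lie--Butcher series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rahm's theorem that substitution in Lie--Butcher series is governed by a coaction of a bialgebra $\Q$ on the Munthe-Kaas--Wright Hopf algebra $\mathcal{H}_N$. We read an ordered forest as a planar binary tree. Grafting then becomes insertion at the leaves, and one induction shows that the coaction is a sum over all sets of edges of the binary tree, with no admissibility condition. The cointeraction between $\Q$ and $\mathcal{H}_N$ is not used in the proof and is recovered afterwards, as is the description by admissible partitions.
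\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Butcher's $B$-series \cite{Butcher} expand numerical integrators on a vector space over non-planar rooted trees. Their counterparts on homogeneous spaces are the Lie--Butcher series (LB-series) of Munthe-Kaas \cite{MK}, which run over ordered forests of planar rooted trees. In both settings a series may represent a vector field, and this vector field may be fed into a second series. The operation is called substitution, and it underlies backward error analysis.

For $B$-series, Chartier, Hairer and Vilmart \cite{CHV} expressed substitution as a sum over all sets of edges of a tree. Calaque, Ebrahimi-Fard and Manchon \cite{CEM} organised this sum into a bialgebra that cointeracts with the Connes--Kreimer Hopf algebra. For LB-series, composition is described by the Hopf algebra $\mathcal{H}_N$ of Munthe-Kaas and Wright \cite{MKW}. Lundervold and Munthe-Kaas \cite{LMK} treated substitution as a morphism of $D$-algebras and found a recursion for its transpose, see also \cite{MKF}. Fl{\o}ystad and Munthe-Kaas \cite{FMK} obtained a substitution bialgebra as a coordinate ring, again with a recursion. Rahm \cite{Rahm} constructed a bialgebra $\Q$ and a coaction $\rho:\mathcal{H}_N\to\Q\otimes\mathcal{H}_N$ from the post-Lie operad, proved that $\rho$ describes substitution, and evaluated it in closed form as a sum over admissible partitions. Related constructions have since appeared for rough paths \cite{RahmRP} and for noncommutative multi-indices \cite{YGM}.

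Rahm's proof first establishes the operad and module axioms, then the cointeraction of $\Q$ with $\mathcal{H}_N$, and from this that the dual of $\rho$ gives $D$-algebra morphisms. The closed form takes a further argument, in which terms cancel and Lie brackets are rewritten by the Jacobi identity. Here we prove the same theorem, closed form included, without these steps. Knuth's rotation correspondence \cite{Knuth} turns an ordered forest into a planar binary tree, and the admissible partitions turn out to be the connected components left by deleting an \emph{arbitrary} set of edges from that tree. Such a set is described recursively by splitting off the component at the top, and the transpose of the substitution morphism obeys the same recursion. Comparing the two gives the closed form. That this transpose is computed by $\rho$ is then only a matter of multilinearity.

Several ingredients are borrowed. The substitution morphism, the binary product on forests and the idea of a recursion for the transpose come from \cite{LMK}. Viewing $\Q$ as polynomial functions on Lie series comes from \cite{FMK}, and cointeraction identities are tested on characters in \cite{EFR}. The rotation correspondence was applied to the Magnus expansion in \cite{EFM}. To our knowledge, the description of admissible partitions by edges of the binary tree is new, as is the resulting proof.

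\medskip

Section \ref{sec:prelim} fixes the definitions and states the two classical facts that we quote. Section \ref{sec:binary} passes to binary trees. Section \ref{sec:subst} proves the substitution theorem, Theorem \ref{thm:main}, whose proof consists of Lemma \ref{lem:graft}, Lemma \ref{lem:cuts} and a few further lines. Section \ref{sec:coint} deduces the cointeraction, and Section \ref{sec:adm} translates the result into admissible partitions. We take only definitions from \cite{Rahm}, and we cite it by the numbering of the arXiv version.

\section{Preliminaries}
\label{sec:prelim}

The ground field $\mathbb{K}$ has characteristic zero.

\subsection{Trees and forests}

A forest is a finite ordered sequence of planar rooted trees. We write $V(\omega)$ for the vertex set of a forest $\omega$ and $|\omega|$ for its size. The empty forest is $\emptyset$, the tree with one vertex is $\bullet$, and $B^+(\omega)$ is the tree whose branches at the root are the trees of $\omega$. Vertices with the same parent are siblings, and the roots of a forest also count as siblings.

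The forests form an orthonormal basis of a space $\OF$ with pairing $\langle\cdot,\cdot\rangle$. It is an algebra under concatenation. Let $\cOF$ be the space of formal series of forests. We identify a linear map $\alpha:\OF\to\mathbb{K}$ with the series $\sum_\omega\alpha(\omega)\omega\in\cOF$.

The coproduct $\Delta_\shuffle$ is the morphism for concatenation that makes all trees primitive. Its iterate, written $y\mapsto y_{(1)}\otimes\cdots\otimes y_{(n)}$, distributes the trees of a forest among $n$ factors in all ways, keeping their order. Its transpose is the shuffle product:
\begin{align}\label{eq:shuffle}
\langle y,z_1\shuffle\cdots\shuffle z_n\rangle=\langle y_{(1)},z_1\rangle\cdots\langle y_{(n)},z_n\rangle .
\end{align}

For a tree $\tau$ and a forest $\nu$, the left grafting $\tau\graft\nu$ is the sum over all ways of attaching $\tau$ as the leftmost branch at a vertex of $\nu$. It is extended to $\OF$ by recursion on the number of trees in the left argument:
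\begin{align}\label{eq:graft}
\emptyset\graft\nu=\nu,\qquad (\tau y)\graft\nu=\tau\graft(y\graft\nu)-(\tau\graft y)\graft\nu .
\end{align}
In particular $y\graft\bullet=B^+(y)$. All these operations are graded by the number of vertices, so they extend to series.

\subsection{$D$-algebras and LB-series}

Let $\mathbf{D}$ be a unital associative algebra with a second bilinear product $\graft$. Call $x\in\mathbf{D}$ a derivation if $x\graft(yz)=(x\graft y)z+y(x\graft z)$ for all $y,z$. Then $\mathbf{D}$ is a $D$-algebra if, for all $y,z$ and all derivations $x$, the element $y\graft x$ is a derivation and
\begin{align*}
1\graft y=y,\qquad x\graft(y\graft z)=(xy)\graft z+(x\graft y)\graft z .
\end{align*}
A morphism preserves the unit and both products, and sends derivations to derivations. Let $\LiePT\subset\OF$ be the Lie algebra generated by the trees under the commutator. We quote two facts, both of which are needed to state the substitution problem.

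\begin{enumerate}
\item[(F1)] \cite{MKW} $\OF$ is a $D$-algebra whose space of derivations is $\LiePT$. For every derivation $a$ in a $D$-algebra $\mathbf{D}$ there is a unique morphism $F_a:\OF\to\mathbf{D}$ with $F_a(\bullet)=a$.
\item[(F2)] \cite[Theorems 1.4 and 3.1]{Reutenauer} For $\alpha\in\cOF$ the following are equivalent: its homogeneous components lie in $\LiePT$; it is primitive for $\Delta_\shuffle$; it vanishes on $\emptyset$ and on all shuffles of two non-empty forests. Such an $\alpha$ is called \emph{logarithmic}.
\end{enumerate}

The LB-series with coefficients $\beta\in\cOF$ is the formal sum
\begin{align*}
LB(a,\beta)=\sum_\omega\beta(\omega)F_a(\omega)=F_a(\beta).
\end{align*}
As usual, it is given a meaning by replacing $\mathbf{D}$ by $\mathbf{D}[[h]]$ and $a$ by $ha$. The sum converges $h$-adically for any derivation in $h\mathbf{D}[[h]]$. If $\alpha$ is logarithmic, then $LB(a,\alpha)$ is again such a derivation, so $LB(LB(a,\alpha),\beta)$ is defined.

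In the same way $\cOF$ is a $D$-algebra, and its derivations are the logarithmic series. For logarithmic $\alpha$ we write
\begin{align*}
A_\alpha=F_\alpha:\cOF\to\cOF,\qquad A_\alpha^\dagger(\omega)=\sum_\mu\langle A_\alpha(\mu),\omega\rangle\,\mu .
\end{align*}
The last sum is finite, because the forests in $A_\alpha(\mu)$ have at least $|\mu|$ vertices.

\subsection{The operadic coaction}
\label{ssec:rho}

Let $\mu$ be a forest and let $x=(x_v)_{v\in V(\mu)}$ be a family in $\LiePT$. The operadic composition $x\circ\mu$ is obtained by expressing $\mu$ through concatenation and grafting, and replacing each vertex $v$ by $x_v$. Explicitly, $x\circ\emptyset=\emptyset$ and
\begin{align}\label{eq:circ}
x\circ\big(\mu B^+(\mu')\big)=(x\circ\mu)\big((x\circ\mu')\graft x_r\big),
\end{align}
where $r$ is the root of $B^+(\mu')$. The result is linear in each $x_v$, and the formula also makes sense for logarithmic series $x_v$.

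Fix a basis $(e_i)_{i\in I}$ of $\LiePT$ consisting of iterated brackets of trees. The symmetric algebra $\Q=S(\LiePT)$ is the polynomial algebra in variables $X_i$ that correspond to the $e_i$. A logarithmic series $\alpha=\sum_i\alpha_ie_i$ defines a character $\hat\alpha$ of $\Q$ by $\hat\alpha(X_i)=\alpha_i$.

\begin{definition}[{\cite[Section 5]{Rahm}}]\label{def:rho}
The map $\rho:\OF\to\Q\otimes\OF$ is the dual of operadic composition:
\begin{align}\label{eq:rho}
\rho(\omega)=\sum_{\mu}\ \sum_{i:V(\mu)\to I}\big\langle (e_{i(v)})_v\circ\mu,\ \omega\big\rangle\prod_{v\in V(\mu)}X_{i(v)}\otimes\mu .
\end{align}
For $\beta\in\cOF$ we put $\hat\alpha\star\beta=(\hat\alpha\otimes\beta)\rho$.
\end{definition}

The sum is finite, since the $e_{i(v)}$ must have $|\omega|$ vertices in total. In \cite{Rahm} it runs over labelled forests with the weight $1/n!$. This amounts to the same, as a forest with $n$ vertices has exactly $n!$ labellings.

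For a non-empty forest $\nu$ let $\overline{\nu}=\sum_i\langle e_i,\nu\rangle X_i\in\Q$, so that $\hat\alpha(\overline{\nu})=\alpha(\nu)$. A non-zero polynomial over $\mathbb{K}$ does not vanish at every point. Therefore \emph{an identity with a tensor factor $\Q$ can be checked by applying every $\hat\alpha$ to that factor}.

\section{Forests as binary trees}
\label{sec:binary}

Following \cite{LMK}, put
\begin{align*}
\mu\times\mu'=\mu B^+(\mu').
\end{align*}
Every non-empty forest has this form in exactly one way. A forest $\nu$ with $n$ vertices is therefore a bracketed product of $n+1$ copies of $\emptyset$, that is, a planar binary tree. This is the rotation correspondence. The nodes of the binary tree are the $n$ signs $\times$, and they correspond to the vertices of $\nu$. We number them $1,\dots,n$ in the order in which the signs are written.

To keep the two trees apart, we call an edge between two nodes of the binary tree a \emph{link}. The top node is the rightmost root of $\nu$. The links going down from a vertex lead to the next sibling on its left and to its rightmost child, when these exist.

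Replacing the copies of $\emptyset$ by $x_0,\dots,x_n\in\OF$, from left to right, gives a multilinear operation $\nu(x_0,\dots,x_n)$. Thus $\emptyset(x_0)=x_0$ and, if $\nu=\mu\times\mu'$ with $|\mu|=k$,
\begin{align*}
\nu(x_0,\dots,x_n)=\mu(x_0,\dots,x_k)\,B^+\big(\mu'(x_{k+1},\dots,x_n)\big).
\end{align*}
The root created by $B^+$ is vertex $k+1$, so induction on $n$ gives the following description.
\begin{itemize}
\item[$(*)$] The forest $\nu(\omega_0,\dots,\omega_n)$ is obtained from $\nu$ by writing $\omega_0$ on its left and, for $j\geq1$, attaching the trees of $\omega_j$ in order as the leftmost branches at vertex $j$.
\end{itemize}
In this notation the familiar rule for grafting a forest \cite{MKW} reads as follows.

\begin{lemma}\label{lem:graft}
Let $\nu$ be a forest with $n\geq1$ vertices and let $x,y\in\OF$. Then
\begin{align*}
x\,(y\graft\nu)=\nu(x,y_{(1)},\dots,y_{(n)}).
\end{align*}
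\end{lemma}

\begin{proof}
By $(*)$ we may take $x=\emptyset$. For a forest $y$, the right side $G(y)$ is then the sum over all ways of attaching each tree of $y$ to a vertex of $\nu$, in order and to the left of the existing branches. A tree $\tau$ grafted onto a term of $G(y)$ lands either on a vertex of $\nu$ or on a vertex of $y$. Hence $\tau\graft G(y)=G(\tau y)+G(\tau\graft y)$. As $G(\emptyset)=\nu$, the map $G$ satisfies the recursion \eqref{eq:graft} that defines $y\graft\nu$.
\end{proof}

A \emph{cut} $c$ of a forest $\omega$ is any set of links. Deleting these links leaves connected \emph{pieces}. Each piece is a binary tree, and so it is a non-empty forest. We write $P(c)$ for the collection of pieces, counted with multiplicity. The empty forest has one cut and no pieces.

Suppose that $\omega\neq\emptyset$ and let $\nu$ be the piece that contains the top node. Then
\begin{align}\label{eq:top}
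\omega=\nu(\omega_0,\dots,\omega_n),\qquad n=|\nu|\geq1,
\end{align}
where $\omega_j$ is the possibly empty binary tree that hangs from leaf $j$ of $\nu$. The cut consists of the links from $\nu$ to the non-empty $\omega_j$, together with a cut $c_j$ of each $\omega_j$. Conversely, \emph{every decomposition \eqref{eq:top}, with arbitrary cuts $c_0,\dots,c_n$, comes from exactly one cut of $\omega$}.

\begin{definition}\label{def:contraction}
The contraction $\omega/c\in\OF$ is $\emptyset$ if $\omega=\emptyset$, and otherwise
\begin{align}\label{eq:contraction}
\omega/c=(\omega_0/c_0)\times\big(\omega_1/c_1\shuffle\cdots\shuffle\omega_n/c_n\big).
\end{align}
\end{definition}

\begin{example}\label{ex:cuts}
Let $\lambda=B^+(\bullet)$ and $\omega=B^+(\bullet\lambda)=\emptyset\times((\emptyset\times\emptyset)\times(\emptyset\times\emptyset))$. We draw $\omega$ on the left and its links on the right.
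\begin{center}
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=1pt,font=\scriptsize},scale=0.65]
\node (a) at (0,0){1}; \node (b) at (-0.7,-1){2}; \node (c) at (0.7,-1){3}; \node (d) at (0.7,-2){4};
\draw (a)--(b); \draw (a)--(c); \draw (c)--(d);
\node (e) at (5,0){1}; \node (f) at (5.8,-1){3}; \node (g) at (5,-2){2}; \node (h) at (6.6,-2){4};
\draw (e)--(f); \draw (f)--(g); \draw (f)--(h);
\end{tikzpicture}
\end{center}
The three links $13$, $32$ and $34$ give eight cuts:
\begin{center}
\begin{tabular}{lll@{\qquad\qquad}lll}
\toprule
$c$ & $P(c)$ & $\omega/c$ & $c$ & $P(c)$ & $\omega/c$\\
\midrule
none & $\omega$ & $\bullet$ & $13,32$ & $\bullet,\ \lambda,\ \bullet$ & $B^+({\bullet}{\bullet})$\\
$13$ & $\bullet,\ {\bullet}\lambda$ & $\lambda$ & $32,34$ & $\lambda,\ \bullet,\ \bullet$ & $2B^+({\bullet}{\bullet})$\\
$32$ & $B^+(\lambda),\ \bullet$ & $\lambda$ & $13,34$ & $\bullet,\ {\bullet}{\bullet},\ \bullet$ & $B^+(\lambda)$\\
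$34$ & $B^+({\bullet}{\bullet}),\ \bullet$ & $\lambda$ & all & $\bullet,\ \bullet,\ \bullet,\ \bullet$ & $\omega$\\
\bottomrule
\end{tabular}
\end{center}
\end{example}

\section{Substitution in LB-series}
\label{sec:subst}

We first compute the transpose of the substitution morphism.

\begin{lemma}\label{lem:cuts}
For every logarithmic $\alpha$ and every forest $\omega$,
\begin{align*}
A_\alpha^\dagger(\omega)=\sum_{c\text{ cut of }\omega}\Big(\prod_{\nu\in P(c)}\alpha(\nu)\Big)\,\omega/c .
\end{align*}
\end{lemma}

\begin{proof}
Write $A=A_\alpha$. It is multiplicative and sends trees to derivations, which are primitive. Hence $A$ commutes with $\Delta_\shuffle$. By Lemma \ref{lem:graft}, with $n=|\nu|$,
\begin{align*}
A(\mu\times\mu')=A(\mu)\big(A(\mu')\graft\alpha\big)=\sum_{\nu\neq\emptyset}\alpha(\nu)\,\nu\big(A(\mu),A(\mu'_{(1)}),\dots,A(\mu'_{(n)})\big).
\end{align*}
Let $\omega\neq\emptyset$. Taking the coefficient of $\omega$ and using \eqref{eq:shuffle}, we get
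\begin{align*}
\langle\mu\times\mu',A^\dagger\omega\rangle=\sum_{\omega=\nu(\omega_0,\dots,\omega_n)}\alpha(\nu)\,\langle\mu,A^\dagger\omega_0\rangle\,\langle\mu',A^\dagger\omega_1\shuffle\cdots\shuffle A^\dagger\omega_n\rangle ,
\end{align*}
where the sum runs over the decompositions \eqref{eq:top}. The forest $\emptyset$ does not occur in $A^\dagger\omega$, because $A(\emptyset)=\emptyset$. Therefore
\begin{align}\label{eq:recursion}
A^\dagger\omega=\sum_{\omega=\nu(\omega_0,\dots,\omega_n)}\alpha(\nu)\ A^\dagger\omega_0\times\big(A^\dagger\omega_1\shuffle\cdots\shuffle A^\dagger\omega_n\big).
\end{align}
By \eqref{eq:top} and \eqref{eq:contraction}, the sum over cuts satisfies the same recursion. Both sides equal $\emptyset$ for $\omega=\emptyset$, so they agree by induction on $|\omega|$.
\end{proof}

The first assertion below is \cite[Theorem 6.2]{Rahm}. The second is the closed form.

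\begin{theorem}\label{thm:main}
Let $a$ be a derivation in a $D$-algebra, and let $\alpha,\beta$ be linear maps $\OF\to\mathbb{K}$ with $\alpha$ logarithmic. Then
\begin{align*}
LB(LB(a,\alpha),\beta)=LB(a,\hat\alpha\star\beta).
\end{align*}
Moreover, for every forest $\omega$,
\begin{align}\label{eq:closed}
\rho(\omega)=\sum_{c\text{ cut of }\omega}\ \prod_{\nu\in P(c)}\overline{\nu}\ \otimes\ \omega/c .
\end{align}
\end{theorem}

\begin{proof}
Put $b=LB(a,\alpha)=F_a(\alpha)$. The maps $F_b$ and $F_aA_\alpha$ both send $\emptyset$ to $1$, and both satisfy $\Phi(\mu\times\mu')=\Phi(\mu)(\Phi(\mu')\graft b)$. Hence
\begin{align}\label{eq:functor}
F_{F_a(\alpha)}=F_aA_\alpha ,
\end{align}
and $LB(b,\beta)=LB(a,A_\alpha(\beta))$.

By \eqref{eq:circ}, inserting $\alpha$ at every vertex of $\mu$ gives $A_\alpha(\mu)$. Expanding each copy of $\alpha$ in the basis,
\begin{align*}
A_\alpha(\mu)=\sum_{i:V(\mu)\to I}\Big(\prod_v\alpha_{i(v)}\Big)\,(e_{i(v)})_v\circ\mu .
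\end{align*}
Comparison with \eqref{eq:rho} shows that
\begin{align}\label{eq:special}
(\hat\alpha\otimes Id)\rho=A_\alpha^\dagger .
\end{align}
Thus $\hat\alpha\star\beta=A_\alpha(\beta)$, which proves the first assertion. By \eqref{eq:special} and Lemma \ref{lem:cuts}, the two sides of \eqref{eq:closed} have the same image under every $\hat\alpha\otimes Id$, so they are equal.
\end{proof}

\begin{example}
In Example \ref{ex:cuts}, the cut $\{13,34\}$ contributes nothing to $\rho(\omega)$, since no Lie polynomial contains ${\bullet}{\bullet}$. The other seven cuts give the terms found in \cite[Example 7.1]{Rahm}, including the coefficient $1+2=3$ of $B^+({\bullet}{\bullet})$.
\end{example}

\begin{remark}
Identity \eqref{eq:functor} is due to \cite{LMK}, and \eqref{eq:recursion} is a variant of the recursion given there. That recursion uses a deconcatenation followed by a left admissible cut, and it applies $A_\alpha^\dagger$ to the shuffle of the pruned forests. In the binary tree the two operations merge into the single decomposition \eqref{eq:top}. Once $A_\alpha^\dagger$ is applied to each $\omega_j$ separately, the recursion can be solved by inspection.
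\end{remark}

\section{Two cointeracting bialgebras}
\label{sec:coint}

We now deduce the bialgebraic properties of $\rho$. The Hopf algebra $\mathcal{H}_N$ of \cite{MKW} is the space $\OF$ with the shuffle product and the counit $\epsilon=\langle\emptyset,\cdot\rangle$. Its coproduct $\Delta_N$ is the transpose of the Grossman--Larson product $\diamond$, which is defined by $B^+(x\diamond y)=x\graft B^+(y)$.

Operadic composition extends to an iterated bracket $e_k$ by acting on each of its trees. The result lies in $\LiePT$, because $x\circ\tau$ is a derivation for every tree $\tau$ by \eqref{eq:circ}. The coproduct of $\Q$ \cite[Section 4]{Rahm} is the algebra morphism dual to this composition:
\begin{align*}
\Delta_\Q(X_j)=\sum_{k\in I}\ \sum_{i:V(e_k)\to I}\big((e_{i(v)})_v\circ e_k\big)_j\ \prod_vX_{i(v)}\otimes X_k ,
\end{align*}
where $(\cdot)_j$ denotes the coordinate along $e_j$. The expansion that gave \eqref{eq:special} also gives, for logarithmic $\alpha$ and $\gamma$,
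\begin{align}\label{eq:specialQ}
(\hat\alpha\otimes\hat\gamma)\Delta_\Q=\widehat{A_\alpha(\gamma)} .
\end{align}

\begin{proposition}\label{prop:coint}
The algebra $\Q$ is a bialgebra with coproduct $\Delta_\Q$ and counit $\hat\bullet$, and $\rho$ is a coaction. It puts $\Q$ and $\mathcal{H}_N$ in cointeraction, that is,
\begin{align*}
\rho(\emptyset)&=1\otimes\emptyset, & \rho(x\shuffle y)&=\rho(x)\rho(y),\\
(Id\otimes\epsilon)\rho&=1\,\epsilon, & (Id\otimes\Delta_N)\rho&=m^{1,3}(\rho\otimes\rho)\Delta_N,
\end{align*}
where $m^{1,3}$ multiplies the two factors in $\Q$.
\end{proposition}

\begin{proof}
We apply characters to the factors $\Q$ and use \eqref{eq:special} and \eqref{eq:specialQ}. Coassociativity of $\Delta_\Q$ and the identity $(\Delta_\Q\otimes Id)\rho=(Id\otimes\rho)\rho$ then both reduce to $A_{A_\alpha(\gamma)}=A_\alpha A_\gamma$, which is a case of \eqref{eq:functor}. The counit axioms reduce to $A_\bullet=Id$ and $A_\alpha(\bullet)=\alpha$.

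The four displayed identities say that $A_\alpha^\dagger$ preserves $\emptyset$, $\shuffle$, $\epsilon$ and $\Delta_N$. Equivalently, $A_\alpha$ preserves $\epsilon$, $\Delta_\shuffle$, $\emptyset$ and $\diamond$. The first and third are clear, and the second was seen in the proof of Lemma \ref{lem:cuts}. For the last, we apply Lemma \ref{lem:graft} to $B^+(\nu)=\emptyset\times\nu$ and then to $\nu$:
\begin{align*}
x\diamond\nu=\nu(x_{(1)},\dots,x_{(n+1)})=x_{(1)}(x_{(2)}\graft\nu).
\end{align*}
This also holds for $\nu=\emptyset$, since $y\graft\emptyset=\epsilon(y)\emptyset$. So $\diamond$ is the composite of $\Delta_\shuffle$, grafting and concatenation, as in \cite{ELM}, and $A_\alpha$ preserves all three.
\end{proof}

\begin{corollary}
The map $\beta\mapsto\hat\alpha\star\beta$ is an endomorphism of the group of characters of $\mathcal{H}_N$. It is an automorphism if $\alpha(\bullet)\neq0$.
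\end{corollary}

\begin{proof}
The map is composition with the bialgebra endomorphism $A_\alpha^\dagger$ of $\mathcal{H}_N$. The latter sends $\omega$ to $\alpha(\bullet)^{|\omega|}\omega$ plus forests with fewer vertices, so it is invertible when $\alpha(\bullet)\neq0$.
\end{proof}

\section{Cuts and admissible partitions}
\label{sec:adm}

It remains to compare \eqref{eq:closed} with the closed form in \cite[Section 7]{Rahm}. We take the combinatorial description given there as the definition. Partition $V(\omega)$ into blocks, and regard each block as an induced subforest. The partition is \emph{admissible} if:
\begin{enumerate}
\item the roots of each block are consecutive siblings in $\omega$;
\item whenever a vertex lies in the block of its parent, so do all siblings to its right.
\end{enumerate}
Make each block a child of the block that contains the parent of its roots, if there is such a parent. The \emph{quotient} is the sum over all planar orderings of the resulting forest of blocks in which two blocks whose roots are siblings in $\omega$ keep their order. Finally, $\Delta_W(\omega)$ is the sum, over all admissible partitions, of the symmetric product of the blocks tensored with the quotient.

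\begin{proposition}\label{prop:adm}
The map $c\mapsto P(c)$ is a bijection from the cuts of $\omega$ to its admissible partitions, and $\omega/c$ is the quotient. In particular, a forest $\omega\neq\emptyset$ has $2^{|\omega|-1}$ admissible partitions.
\end{proposition}

\begin{proof}
Cuts correspond to partitions of the nodes into sets that are connected by links. So we must show that a block $B$ satisfies 1 and 2 exactly when it is connected. The upward link of a vertex leads to the next sibling on its right or, if there is none, to its parent. If $B$ satisfies 1 and 2, then this link stays in $B$ for every vertex of $B$ except its rightmost root. Hence $B$ is connected.

Conversely, let $B$ be connected, with top node $t$. For $v\in B$, the upward path from $v$ to $t$ lies in $B$. Either it reaches $t$ within the siblings of $v$, or it passes through all siblings to the right of $v$ and then through the parent of $v$. In the first case $v$ is a root of $B$, since its parent, if any, lies above $t$. In the second case it is not. This gives 1 and 2.

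The rest follows by induction, applying $(*)$ to \eqref{eq:top}. The forests $\nu$ and $\omega_j$ are induced subforests of $\omega$, so the pieces are induced subforests too. The root blocks of $\omega$ are those of $\omega_0$, followed by $\nu$. The children of $\nu$ are the root blocks of $\omega_1,\dots,\omega_n$, and two of them have sibling roots exactly when they come from the same $\omega_j$. Their permitted orders are thus the shuffles in \eqref{eq:contraction}.
\end{proof}

Theorem \ref{thm:main} and Proposition \ref{prop:adm} now give the second form of Rahm's substitution law.

\begin{corollary}
Let $\alpha$ be logarithmic, and extend it multiplicatively to symmetric products of non-empty forests. Then, for every derivation $a$ and every linear map $\beta:\OF\to\mathbb{K}$,
\begin{align*}
LB(LB(a,\alpha),\beta)=LB\big(a,(\alpha\otimes\beta)\Delta_W\big).
\end{align*}
\end{corollary}

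\begin{thebibliography}{99}

\bibitem{Butcher} J.~C. Butcher, An algebraic theory of integration methods, \emph{Math. Comp.} 26 (1972), 79--106.

\bibitem{CEM} D. Calaque, K. Ebrahimi-Fard and D. Manchon, Two interacting Hopf algebras of trees: a Hopf-algebraic approach to composition and substitution of B-series, \emph{Adv. in Appl. Math.} 47 (2011), 282--308.

\bibitem{CHV} P. Chartier, E. Hairer and G. Vilmart, A substitution law for B-series vector fields, INRIA Research Report 5498 (2005).

\bibitem{ELM} K. Ebrahimi-Fard, A. Lundervold and H. Munthe-Kaas, On the Lie enveloping algebra of a post-Lie algebra, \emph{J. Lie Theory} 25 (2015), 1139--1165.

\bibitem{EFM} K. Ebrahimi-Fard and D. Manchon, The Magnus expansion, trees and Knuth's rotation correspondence, \emph{Found. Comput. Math.} 14 (2014), 1--25.

\bibitem{EFR} K. Ebrahimi-Fard and L. Rahm, A survey on the Munthe-Kaas--Wright Hopf algebra, arXiv:2306.04381.

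\bibitem{FMK} G. Fl{\o}ystad and H. Munthe-Kaas, Pre- and post-Lie algebras: the algebro-geometric view, arXiv:1704.06171.

\bibitem{Knuth} D.~E. Knuth, \emph{The Art of Computer Programming, Volume 1}, Addison-Wesley, 1968, Section 2.3.2.

\bibitem{LMK} A. Lundervold and H. Munthe-Kaas, Backward error analysis and the substitution law for Lie group integrators, \emph{Found. Comput. Math.} 13 (2013), 161--186.

\bibitem{MK} H. Munthe-Kaas, Lie--Butcher theory for Runge--Kutta methods, \emph{BIT} 35 (1995), 572--587.

\bibitem{MKF} H. Munthe-Kaas and K. F{\o}llesdal, Lie--Butcher series, geometry, algebra and computation, arXiv:1701.03654.

\bibitem{MKW} H. Munthe-Kaas and W. Wright, On the Hopf algebraic structure of Lie group integrators, \emph{Found. Comput. Math.} 8 (2008), 227--257.

\bibitem{Rahm} L. Rahm, An operadic approach to substitution in Lie--Butcher series, \emph{Forum Math. Sigma} 10 (2022); arXiv:2103.10893.

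\bibitem{RahmRP} L. Rahm, Translations of rough paths in combinatorial Hopf algebras, arXiv:2111.02876.

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{YGM} Y. Yu, X. Gao and D. Manchon, The planar Hopf algebra of noncommutative multi-indices, arXiv:2607.10696.

\end{thebibliography}

\end{document}
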